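# A short proof that decreasing rearrangement is bounded on BMO of a doubling space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burchard, Dafni and Gibara proved that on a doubling metric measure space the decreasing rearrangement satisfies $\|f^*\|_{\mathrm{BMO}}\le c_*\|f\|_{\mathrm{BMO}}$. We give a short direct proof from one covering estimate and one identity for a tent function. It applies at once to unbounded, sign-changing functions on spaces of finite or infinite measure, and it does not use the Klemes–Korenovskii theorem. It also improves $c_*$ to the doubling constant itself.

## 1. Introduction

Let $(X,\rho)$ be a metric space with a Borel regular measure $\mu$ such that every closed ball $B(x,r)$, $r>0$, has positive finite measure. Put $T=\mu(X)\in(0,\infty]$ and
$$
c_\lambda=\sup_{x\in X,\ r>0}\frac{\mu(B(x,\lambda r))}{\mu(B(x,r))}.
$$
We assume that $\mu$ is *doubling*, that is, $c_2<\infty$. For $B=B(x,r)$ we write $2B=B(x,2r)$. Integrals with no indicated domain are over $X$.

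The mean and the mean oscillation of a real function $h$ on a set $A$ are
$$
h_A=\frac1{\mu(A)}\int_A h,\qquad \Omega(h,A)=\frac1{\mu(A)}\int_A|h-h_A|.
$$
A function $h$ that is integrable on balls belongs to $\mathrm{BMO}(X)$ if $\|h\|:=\sup_B\Omega(h,B)$ is finite, the supremum being over all balls. On $(0,T)$ we use the same notation with Lebesgue measure $|\cdot|$, taking the supremum over all bounded subintervals.

A function $f$ is *rearrangeable* if $\mu\{|f|>y\}\to0$ as $y\to\infty$. Its *decreasing rearrangement* is
$$
f^*(s)=\inf\{y\ge0:\ \mu\{|f|>y\}\le s\},\qquad 0<s<T.
$$
This function is finite, nonnegative and nonincreasing, and
$$
|\{f^*>y\}|=\mu\{|f|>y\}\qquad (y\ge0).\tag{1}
$$

**Theorem 1.** *If $f\in\mathrm{BMO}(X)$ is rearrangeable, then $f^*$ is integrable on every bounded subinterval of $(0,T)$, and*
$$
\|f^*\|\le c_2\,\|f\|.
$$

### Previous results

In Euclidean space, boundedness of $f\mapsto f^*$ on BMO follows from work of Bennett, DeVore and Sharpley [2]. On an interval, the sharp constant is $1$, by Klemes [6] and Korenovskii [7]. For doubling spaces of infinite measure, boundedness can be derived from Aalto's weak-$L^\infty$ estimate [1], as noted in [3].

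The general result is due to Burchard, Dafni and Gibara [3, Theorem 1.1 and (1.2)]. They proved Theorem 1 with the constant
$$
c_*=\inf_{\lambda>3}c_\lambda\ \ge\ c_2 .
$$
To my knowledge, theirs is the only previous proof of the full statement, and $c_*$ is the best previous constant in this generality. For cubes in $\mathbb R^n$, they later used their method to obtain the constant $2(1+2\sqrt{n-1})$ [4].

The proof in [3] first treats bounded nonnegative functions and intervals $(0,t)$. This step uses a Calderón–Zygmund decomposition, the Hardy–Littlewood inequality and an approximation of the function. The restrictions are then removed one at a time:

- Other intervals are reached through a description of the BMO seminorm of monotone functions.
- Changes of sign are handled with signed rearrangements and the Klemes–Korenovskii theorem, by different arguments for $T<\infty$ and $T=\infty$.
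- Unbounded functions are reached by a second approximation.

### What is new

We replace this chain of reductions by the single computation in Section 3, which treats an arbitrary interval and an arbitrary $f$ directly. None of the one-dimensional results, signed rearrangements or approximations of functions just listed is needed, nor is the Hardy–Littlewood inequality. The constant also improves from $c_*$ to $c_2$. For example, if $\mu(B(x,r))=r^d$, it drops from $3^d$ to $2^d$.

Beyond basic measure theory, we quote only the Lebesgue differentiation theorem, which [3] also uses: *if $\mu$ is doubling and $h$ is locally integrable, then $h_{B(x,r)}\to h(x)$ as $r\to0$ for almost every $x$* [5, Theorem 1.8].

The covering estimate in Section 2 is built from known ideas. Its final chain of inequalities follows [6] and [3]. Halving radii inside a large ball appears in [1]. That doubled balls suffice to cover centres is a familiar refinement of Vitali's argument (see the exercises in [9, §1.6]). In Section 3, truncation between two values of $f^*$ is a device known from Sobolev inequalities (see, for example, [8]).

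## 2. A covering estimate

We first recall two elementary facts. Since $h-h_A$ has mean zero on $A$,
$$
\int_A(h-h_A)_+=\int_A(h_A-h)_+=\tfrac12\,\mu(A)\,\Omega(h,A).\tag{2}
$$
Next, if $\phi:\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz, then
$$
\|\phi(h)\|\le\|h\|.\tag{3}
$$
Indeed, let $m$ be the mean of $\phi(h)$ on a ball $B$. If $m\ge\phi(h_B)$, then $(\phi(h)-m)_+\le(h-h_B)_+$. Otherwise $(m-\phi(h))_+\le(h_B-h)_+$. In either case, integrate over $B$ and use (2).

**Lemma 2.** *Let $0\le h\in L^1(X)\cap\mathrm{BMO}(X)$, and let $\gamma>0$ satisfy $\int h\le\gamma T$. Then*
$$
\gamma\int(h-\gamma)_+\le\frac{c_2}{2}\,\|h\|\int h.\tag{4}
$$

*Proof.* We may assume $\int h<\gamma T$, since the case of equality follows by letting the level decrease to $\gamma$. Fix $o\in X$, and take any $R$ so large that $Q=B(o,R)$ satisfies $\int h\le\gamma\mu(Q)$.

Let $E$ be the set of $x\in Q$ with $\lim_{r\to0}h_{B(x,r)}=h(x)>\gamma$. By the differentiation theorem, $h\le\gamma$ almost everywhere on $Q\setminus E$. For $x\in E$, the ball $B(x,2R)$ contains $Q$, so the mean of $h$ on it is at most $\gamma$. Halve the radius until the mean first exceeds $\gamma$. This gives a ball $B_x$ centred at $x$, with radius in $\{R,R/2,R/4,\dots\}$, such that
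$$
h_{2B_x}\le\gamma<h_{B_x}.
$$

Go through the radii $R,R/2,\dots$ in order. At each step, select a maximal family of balls $B_x$ of that radius that are disjoint from each other and from those already selected. The selected balls $B_i$ are countably many, since they are disjoint, have positive measure and lie in $2Q$. Every $B_x$ meets a selected ball $B_i$ of equal or larger radius, and then $x\in2B_i$. So the balls $2B_i$ cover $E$, and (2) gives
$$
\int_Q(h-\gamma)_+
\le\sum_i\int_{2B_i}(h-h_{2B_i})_+
\le\frac{c_2}2\|h\|\sum_i\mu(B_i)
\le\frac{c_2}{2\gamma}\|h\|\int h.\tag{5}
$$
Let $R\to\infty$. ∎

## 3. Proof of Theorem 1

Let $I=(a,b)$ with $0<a<b<T$, so that $f^*$ is bounded on $I$. We show that
$$
\Omega(f^*,I)\le c_2\|f\|.\tag{6}
$$
We may assume $\Omega(f^*,I)>0$. Multiplying $f$ by a positive constant, we may then assume $f^*(a)-f^*(b)=1$.

**Truncation.** Let $\phi(y)=\min\{(y-f^*(b))_+,\,1\}$, and put
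$$
u=\phi(f^*),\qquad g=\phi(|f|),\qquad g_1=\phi(f),\qquad g_2=\phi(-f).
$$
Since $\phi$ vanishes on $(-\infty,0]$, at each point one of $g_1,g_2$ equals $g$ and the other equals $0$. By (3), $\|g_j\|\le\|f\|$.

The function $u$ equals $1$ on $(0,a]$, equals $f^*-f^*(b)$ on $I$, and vanishes on $[b,T)$. By (1), $\mu\{g>y\}=|\{u>y\}|\le b$ for all $y\ge0$. These measures are finite and both spaces have total mass $T$, so $g$ and $u$ have the same distribution. In particular, $g_1$ and $g_2$ are integrable.

Set $\gamma=u_I\in(0,1)$, $D=\gamma(1-\gamma)$ and $K=\frac12c_2\|f\|$. By (2),
$$
P:=\int_I(u-\gamma)_+=\int_I(\gamma-u)_+=\tfrac12|I|\,\Omega(f^*,I).
$$
Thus (6) says that $P\le K|I|$.

**The tent function.** For $0\le y\le 1$ let $\tau(y)=\min\{(1-\gamma)y,\ \gamma(1-y)\}\ge0$. Equivalently,
$$
\tau(y)=(1-\gamma)y-(y-\gamma)_+=\gamma(1-y)-(\gamma-y)_+.\tag{7}
$$
Since $\tau(0)=\tau(1)=0$, the function $\tau(u)$ vanishes outside $I$, and
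$$
S:=\int\tau(g_1)+\int\tau(g_2)=\int\tau(g)=\int_I\tau(u)=D|I|-P.\tag{8}
$$
As $S\ge0$, we have $P\le D|I|$, so we may assume $D>K$. By (8), the goal $P\le K|I|$ is equivalent to
$$
(D-K)\,P\le KS.\tag{9}
$$

*Case 1: $\int g_j\le\gamma T$ for both $j$.* Lemma 2 gives $\gamma\int(g_j-\gamma)_+\le K\int g_j$. Multiply by $1-\gamma$ and subtract $K\int(g_j-\gamma)_+$. By (7), the result is
$$
(D-K)\int(g_j-\gamma)_+\le K\int\tau(g_j).
$$
Adding these two inequalities gives (9), because
$$
\sum_{j}\int(g_j-\gamma)_+=\int(g-\gamma)_+=\int_0^T(u-\gamma)_+\ge P.
$$

*Case 2: $\int g_j>\gamma T$ for some $j$.* Then $T<\infty$, and Lemma 2 applies to $1-g_j$ at level $1-\gamma$. It gives $(1-\gamma)\int(\gamma-g_j)_+\le K\int(1-g_j)$. Multiply by $\gamma$ and subtract $K\int(\gamma-g_j)_+$. By (7), the result is
$$
(D-K)\int(\gamma-g_j)_+\le K\int\tau(g_j)\le KS.
$$
This gives (9), because $g_j\le g$ and hence
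$$
\int(\gamma-g_j)_+\ge\int(\gamma-g)_+=\int_0^T(\gamma-u)_+\ge P.
$$
So (6) holds in both cases.

**Endpoints.** Fix $0<b<T$, and let $I=(a,b)$ with $0<a<b/2$. Since $f^*\le f^*(b/2)$ on $(b/2,b)$, (2) and (6) give
$$
\frac b2\Big((f^*)_I-f^*(b/2)\Big)\le\int_I\big((f^*)_I-f^*\big)_+\le\frac b2\,c_2\|f\|.
$$
The means $(f^*)_I$ therefore stay bounded as $a\downarrow0$, so $f^*\in L^1(0,b)$. Being nonnegative and nonincreasing, $f^*$ is then integrable on every bounded subinterval of $(0,T)$. By dominated convergence, (6) extends to $a=0$ and, when $T<\infty$, to $b=T$. ∎

## 4. Complements

The proof of Theorem 1 is complete, and it does not depend on the two remarks below.

**The constant is optimal up to a factor of $4$.** Let $X$ consist of two points of masses $1$ and $m-1$, where $m\ge2$. Then $c_2=m$. The indicator $f$ of the first point has $\|f\|=2(m-1)/m^2$. Its rearrangement is the indicator of $(0,1)$, so
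$$
\|f^*\|\ge\Omega(f^*,(0,2))=\tfrac12>\tfrac14c_2\|f\|.
$$

**General measure spaces.** Section 3 uses no geometry. Let $(X,\mu)$ be any measure space, and define $\|\cdot\|$ by any family $\mathscr A$ of sets of positive finite measure. Section 3 then proves $\|f^*\|\le C\|f\|$, provided Lemma 2 holds for bounded $h$ with $C$ in place of $c_2$.

This also recovers the general criterion [3, Theorem 4.4]. Its hypothesis is that, for each bounded $h\ge0$ and each level $\gamma=(h^*)_{(0,t)}>0$ with $0<t<T$, there are countably many disjoint sets $A_i\in\mathscr A$ and sets $\widetilde A_i\in\mathscr A$ containing them such that
$$
\mu(\widetilde A_i)\le C\mu(A_i),\qquad h_{\widetilde A_i}\le\gamma\le h_{A_i},\qquad h\le\gamma\ \text{ a.e. outside }\bigcup_i\widetilde A_i .
$$
To prove (4) for a bounded integrable $h\ge 0$, we may assume $\int h<\gamma T$ as before. We may also assume $\gamma<\operatorname{ess\,sup}h$, since otherwise the left side vanishes. The mean $(h^*)_{(0,t)}$ is continuous in $t$, exceeds $\gamma$ for small $t$, and is less than $\gamma$ for $t$ near $T$. So it equals $\gamma$ for some $t$. Now (5), with $X,A_i,\widetilde A_i,C$ in place of $Q,B_i,2B_i,c_2$, proves (4) with constant $C$.
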